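# A short proof of Sieben's decomposition theorems for twisted inverse semigroup crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieben showed that a twisted crossed product by an inverse semigroup decomposes along a normal Clifford subsemigroup. We give a short, self-contained proof with the same hypotheses. On the bidual, the semigroup acts on the restricted dynamical system by everywhere defined endomorphisms. The decomposition action then exists by the universal property, and its axioms need only be checked on generators.

## 1. Introduction

Green [G, Proposition 1] and Packer and Raeburn [PR, Theorem 4.1] decomposed twisted crossed products by groups along normal subgroups. Sieben [S] extended both results, in the discrete case, to inverse semigroups. His main result is the decomposition of Green twisted crossed products [S, Theorem 8.1]. From it he derives the Busby–Smith version [S, Theorem 9.1]. These are Theorems A and B below.

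There are later decomposition theorems for separable Fell bundles over groupoids [BM, Theorem 6.2] and for C\*-algebras of second countable Hausdorff groupoids [IKRSW]. They are set in the theory of locally compact groupoids with Haar systems and carry countability assumptions that Sieben does not make. His proofs are the only ones I know of Theorems A and B as stated.

**What is new.** The theorems are Sieben's; the contribution is the proof of Theorem A. Let $S$ act on $A$ by partial automorphisms $\gamma_s$, and let $K$ be a normal Clifford subsemigroup. Then
$$x\mapsto\gamma_s(x),\qquad k\mapsto sks^*$$
can be read as an *everywhere defined* endomorphism of the system $(A^{**},K)$. It therefore induces an endomorphism of $(A\times K)^{**}$. This changes the proof in four ways.

* The calculation in [S] that $\tilde\gamma_s\tilde\gamma_t$ and $\tilde\gamma_{st}$ have the same domain disappears. The axioms of the new action become identities on generators.
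* The general disintegration of representations [S, Propositions 3.8, 3.9 and Theorem 6.5] is not needed. We use only the Clifford case, where the generators are multipliers of ideals.
* No pair of mutually inverse homomorphisms has to be constructed. The two crossed products turn out to be the same algebra of operators.
* Boundedness of the new action is automatic. In [S] the action is written $\operatorname{Ad}m_s$, although $m$ is defined only on $K$. For $s\notin K$, the resulting formula (1) below still has to be shown to define a bounded map. Our construction includes this.

Actions on biduals appear in [BEM, §3], and inverse semigroup actions by endomorphisms in [La] and [Bu]. Comparing covariant representations is the classical strategy, also used in [S]. Our deduction of Theorem B follows Sieben's reduction, which adapts a construction of Fell; see [La, DK] for its algebraic counterpart. We prove that reduction too, since it also becomes short once domains are removed.

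We use only textbook facts about biduals [P, Chapter 3] and inverse semigroups [L, Chapters 1 and 5].

## 2. Definitions and statements

Inverse semigroups are unital, and $f,g$ denote idempotents. A *normal Clifford subsemigroup* of $S$ is an inverse subsemigroup $N$ that contains every idempotent, commutes with every idempotent, and satisfies $sNs^*\subseteq N$ for all $s$. Equivalently, $N$ is the preimage of the idempotents under a quotient map $S\to S/N$, $s\mapsto[s]$, that is injective on idempotents. A section $c$ of this map is *order-preserving* if $c([f])=f$ and $q\le r$ implies $c(q)\le c(r)$.

Products and sums of subspaces mean closed linear spans. A closed ideal $I$ of a C\*-algebra $A$ has a *support*, the central projection $p_I\in A^{**}$ with $I^{**}=p_IA^{**}$. We have $I=A\cap p_IA^{**}$ and $p_{I\cap J}=p_Ip_J$. The group $U(I)$ of unitary multipliers of $I$ lies in $p_IA^{**}$. Representations of $A$ are always extended normally to $A^{**}$.

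Both kinds of twisted action consist of isomorphisms $E_{s^*}\to E_s$ between closed ideals of $A$, with $E_1=A$, and a twist. Equalities of partial maps include equality of domains.

A **Green twisted action** $(A,S,N,\gamma,\tau)$ has $\tau_n\in U(E_n)$ for $n\in N$, with
$$\gamma_s\gamma_t=\gamma_{st},\qquad \gamma_n=\operatorname{Ad}\tau_n,\qquad \tau_n\tau_{n'}=\tau_{nn'},\qquad \gamma_s(\tau_n)=\tau_{sns^*}.\tag{G}$$
The last identity is required when $n^*n\le s^*s$. We also write $\tau(n)$ for $\tau_n$.

A **Busby–Smith twisted action** $(A,T,\beta,w)$ has $w_{s,t}\in U(E_{st})$, with

* (B1) $\beta_s\beta_t=\operatorname{Ad}w_{s,t}\circ\beta_{st}$;
* (B2) $w_{s,t}$ is the unit of $U(E_{st})$ if $s$ or $t$ is idempotent;
* (B3) $\beta_r(aw_{s,t})w_{r,st}=\beta_r(a)w_{r,s}w_{rs,t}$ for $a\in E_{r^*}E_{st}$.

A **covariant pair** $(\pi,u)$ consists of a nondegenerate representation $\pi$ of $A$ on $H$ and partial isometries $u_s$. Each $u_s$ has initial space $\pi(E_{s^*})H$ and final space $\pi(E_s)H$, and implements the given isomorphism $E_{s^*}\to E_s$. In the Green case one requires $u_su_t=u_{st}$ and $u_n=\pi(\tau_n)$. In the Busby–Smith case one requires $u_su_t=\pi(w_{s,t})u_{st}$.

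Call a covariant pair *universal* if every covariant pair is unitarily equivalent to a summand of a multiple of it. The direct sum of representatives of all cyclic pairs is universal. The **crossed product** is
$$\sum_s\pi(E_s)u_s\qquad\text{for a universal pair }(\pi,u).$$
This is the concrete form of [S, Definitions 3.6 and 6.4], where formal sums $\sum a_s\delta_s$ are given the operations of the operators $\sum\pi(a_s)u_s$ and the supremum of their norms.

A bijection between the covariant pairs of two systems preserves universality if it respects direct sums and unitary equivalence. The bijections below visibly do so. To identify the crossed products, it will therefore suffice to show that corresponding pairs give the same closed span.

**Theorem A.** *Let $(A,S,N,\gamma,\tau)$ be a Green twisted action, and let $K\supseteq N$ be a normal Clifford subsemigroup of $S$. Let $B=A\times_{\gamma,\tau}K$, with universal pair $(\mu,m)$, and put*
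$$\tilde E_s=\overline{\operatorname{span}}\{\mu(a)m_k: k\in K,\ a\in E_k,\ kk^*\le ss^*\}.$$
*There is a Green twisted action $(B,S,K,\tilde\gamma,\tilde\tau)$ with ideals $\tilde E_s$, twist $\tilde\tau_k=m_k$, and*
$$\tilde\gamma_s(\mu(a)m_k)=\mu(\gamma_s(a))\,m_{sks^*}\qquad(a\in E_k,\ kk^*\le s^*s).\tag{1}$$
*Moreover,*
$$A\times_{\gamma,\tau}S\cong(A\times_{\gamma,\tau}K)\times_{\tilde\gamma,\tilde\tau}S.$$

**Theorem B.** *Let $(A,T,\beta,w)$ be a Busby–Smith twisted action. Let $L$ be a normal Clifford subsemigroup of $T$ with an order-preserving section $c:T/L\to T$. Then there is a Busby–Smith twisted action $(\tilde\beta,\tilde w)$ of $T/L$ on $A\times_{\beta,w}L$ such that*
$$A\times_{\beta,w}T\cong(A\times_{\beta,w}L)\times_{\tilde\beta,\tilde w}T/L.$$

## 3. Removing the domains

For an isomorphism $\alpha:I\to J$ between closed ideals of $A$, put
$$\bar\alpha(x)=\alpha^{**}(p_Ix)\qquad(x\in A^{**}).$$
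This is the unique normal endomorphism of $A^{**}$ that extends $\alpha$ and kills $1-p_I$.

**Lemma 1.** *The map $\alpha\mapsto\bar\alpha$ is injective and preserves composition.*

*Proof.* The kernel of $\bar\alpha$ determines $p_I$, and hence $I$. This gives injectivity. For $\beta:I'\to J'$, the domain of $\alpha\beta$ is $D=\beta^{-1}(J'\cap I)$. The endomorphism $\bar\alpha\bar\beta$ extends $\alpha\beta$. It kills $1-p_D$ because $\bar\beta(1-p_D)=p_{J'}(1-p_I)$. ∎

Thus an identity between composites of partial automorphisms, domains included, is equivalent to the same identity between endomorphisms. We drop the bars and write $p_s$ for the support of $E_s$.

Let $\alpha$ stand for $\gamma$ or $\beta$. Comparing ranges in the composition law gives $\alpha_s(E_{s^*}E_t)=E_{st}$. The idempotent partial bijection $\alpha_f$ is the identity on $E_f$. Hence
$$\alpha_s(p_t)=p_{st},\qquad \alpha_s(1)=p_s=p_{ss^*},\qquad \alpha_f(x)=p_fx.$$
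Every covariant pair satisfies
$$u_s\pi(x)u_s^*=\pi(\alpha_s(x)),\qquad u_s\pi(x)=\pi(\alpha_s(x))u_s\qquad(x\in A^{**}).\tag{2}$$
Indeed, these identities extend from $E_{s^*}$ to $p_{s^*}A^{**}$ by normality, and all terms vanish on $(1-p_{s^*})A^{**}$.

Now consider a Green twisted action. The idempotent unitary $\tau_f$ equals $p_f$. With $f=s^*s$ we get, for every $n\in N$,
$$\gamma_s(\tau_n)=\gamma_s(p_f\tau_n)=\gamma_s(\tau_{fn})=\tau_{sns^*}.$$
So **(G) holds on $A^{**}$ with no side conditions**.

Likewise, a covariant pair is just a unital normal representation $\pi$ of $A^{**}$ and a $*$-homomorphism $u:S\to\mathcal B(H)$ such that
$$u_s\pi(x)u_s^*=\pi(\gamma_s(x)),\qquad u_n=\pi(\tau_n).\tag{C}$$
In one direction, $u$ preserves adjoints because $u_{s^*}=u_{s^*}u_su_s^*=\pi(p_{s^*})u_s^*=u_s^*$. In the other, taking $x=1$ in (C), for $s$ and for $s^*$, gives the final and initial spaces.

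Finally, by (2), the spaces $X_s=\pi(E_s)u_s=u_s\pi(E_{s^*})$ satisfy
$$X_s^*=X_{s^*},\qquad X_sX_t=u_s\pi(E_{s^*}E_t)u_t=X_{st}.\tag{3}$$

## 4. Proof of Theorem A

### Step 1. The generators lie in $B^{**}$

Use the spaces $X_k$ of the pair $(\mu,m)$, and put $f=ss^*$. By definition $\tilde E_s=\sum_{k\in fK}X_k$. Since $fK=Kf$ and $X_f=\mu(E_s)$, equation (3) gives
$$\tilde E_s=\mu(E_s)B=B\mu(E_s).\tag{4}$$
So $\tilde E_s$ is a closed ideal of $B$. For $k,l\in K$ we have $kl(kl)^*=kk^*ll^*$, and therefore $\tilde E_k\cap\tilde E_l=\tilde E_k\tilde E_l=\tilde E_{kl}$.

Also $m_k\tilde E_k=X_kB$ and $\tilde E_km_k=BX_k$ lie in $\tilde E_k$, and $m_k^*m_k=m_km_k^*=\mu(p_k)$. Thus $m_k\in U(\tilde E_k)$.

We may therefore regard $m_k$ as an element of $B^{**}$. Extend $\mu:A\to B$ normally to $A^{**}\to B^{**}$. By (4), $\mu(p_s)$ is the support of $\tilde E_s$; in particular, it is central.

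The pair $(\mu,m)$ remains covariant in $B^{**}$. Indeed, $m_k$ has initial and final projection $\mu(p_k)$, and the relations
$$m_km_l=m_{kl},\qquad m_n=\mu(\tau_n),\qquad m_k\mu(a)m_k^*=\mu(\gamma_k(a))\quad(a\in E_k)$$
persist because they are equalities of multipliers of $\tilde E_{kl}$, $\tilde E_n$ and $\tilde E_k$, respectively. We obtain:

> **(U)** The elements $\mu(x)$ and $m_k$ generate the von Neumann algebra $B^{**}$. The map $\rho\mapsto(\rho\mu,\rho m)$ is a bijection from its unital normal representations onto the covariant pairs of $(A,K,N)$.

For surjectivity, let $(\pi,v)$ be a covariant pair. Universality gives a nondegenerate representation $\rho$ of $B$ with $\rho(\mu(a)m_k)=\pi(a)v_k$ for $a\in E_k$. Letting $a$ run through an approximate unit of $E_k$ gives $\rho(m_k)=v_k$.

### Step 2. The action

Fix $s\in S$. Since $s^*s$ commutes with $K$, the map $k\mapsto sks^*$ is an endomorphism of $K$, and $(sks^*)s=sk$. Hence
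$$m_{sks^*}\,\mu(\gamma_s(x))\,m_{sks^*}^*=\mu(\gamma_s(\gamma_k(x))),\qquad m_{sns^*}=\mu(\gamma_s(\tau_n)).$$
This is (C) for the pair $(\mu\gamma_s,\ k\mapsto m_{sks^*})$ in the corner $\mu(p_s)B^{**}$. By (U), there is a normal endomorphism $\Gamma_s$ of $B^{**}$ with
$$\Gamma_s(\mu(x))=\mu(\gamma_s(x)),\qquad \Gamma_s(m_k)=m_{sks^*}.\tag{5}$$

The map $\operatorname{Ad}m_k$ is also a normal endomorphism, because $m_k^*m_k$ is central. Comparing on generators gives
$$\Gamma_s\Gamma_t=\Gamma_{st},\qquad \Gamma_k=\operatorname{Ad}m_k.$$
Together with (5) and $m_km_l=m_{kl}$, these are the four identities (G) for $(\Gamma,m)$.

It remains to see that $\Gamma_s$ comes from a partial automorphism of $B$. If $kk^*\le s^*s$, then $\gamma_s(E_k)=E_{sk}=E_{sks^*}$, so $\Gamma_s(X_k)=X_{sks^*}$. Thus $\Gamma_s(\tilde E_{s^*})\subseteq\tilde E_s$. Moreover, $\Gamma_{s^*}\Gamma_s=\operatorname{Ad}m_{s^*s}$ is the identity on $\tilde E_{s^*}$. The same statements hold with $s$ and $s^*$ exchanged.

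So $\Gamma_s$ restricts to an isomorphism $\tilde\gamma_s:\tilde E_{s^*}\to\tilde E_s$ satisfying (1). Since $\Gamma_s$ kills $1-\mu(p_{s^*})$, it is the extension of $\tilde\gamma_s$ from §3. By Lemma 1, $(B,S,K,\tilde\gamma,m)$ is a Green twisted action.

### Step 3. The two systems have the same covariant pairs

Let $u:S\to\mathcal B(H)$ be a $*$-homomorphism. Let $\rho$ be a unital normal representation of $B^{**}$ on $H$, corresponding under (U) to $(\pi,v)$. We spell out (C) for $(\rho,u)$.

The twist condition says $v=u|_K$. Given this, $u_s^*u_s=\rho(m_{s^*s})$ commutes with the range of $\rho$, so $\operatorname{Ad}u_s\circ\rho$ is a normal homomorphism. The covariance condition $\operatorname{Ad}u_s\circ\rho=\rho\circ\Gamma_s$ can therefore be tested on generators, where it reads
$$u_s\pi(x)u_s^*=\pi(\gamma_s(x)),\qquad u_su_ku_s^*=u_{sks^*}.$$
The first identity is covariance of $(\pi,u)$, and the second is automatic.

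Hence $(\rho,u)\mapsto(\rho\mu,u)$ is a bijection from the covariant pairs of $(B,S,K)$ onto those of $(A,S,N)$. Its inverse applies (U) to $(\pi,u|_K)$.

Now use the spaces $X_s$ of $(\pi,u)$. By (4) and (3),
$$\rho(\tilde E_s)u_s=\rho(B)X_s=\sum_{k\in K}X_{ks}.$$
Summing over $s$ gives $\sum_s\rho(\tilde E_s)u_s=\sum_sX_s$. For universal pairs, the two sides are $B\times_{\tilde\gamma,\tilde\tau}S$ and $A\times_{\gamma,\tau}S$. ∎

The isomorphism sends $a\delta_s$ to $\mu(a)\delta_s$. Step 3 also shows that $u_s$ implements $\tilde\gamma_s$ in every covariant pair of $(A,S,N)$, which justifies the notation $\operatorname{Ad}m_s$ in [S].

## 5. Proof of Theorem B

We show that Busby–Smith twisted actions are Green twisted actions written in terms of a section. In endomorphism notation, (B3) is equivalent to
$$\beta_r(w_{s,t})\,w_{r,st}=w_{r,s}\,w_{rs,t}.\tag{B3′}$$
Indeed, both sides lie in $p_{rst}A^{**}$, and $\beta_r(a)$ in (B3) runs through $E_{rst}$.

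**Lemma 2** (cf. [S, Theorem 7.1]). *Let $(A,S,N,\gamma,\tau)$ be a Green twisted action and $q\mapsto c_q$ an order-preserving section of $S\to S/N$. Then*
$$\beta_q=\gamma_{c_q},\qquad w_{q,r}=\tau(c_qc_rc_{qr}^*)$$
*define a Busby–Smith twisted action of $S/N$ with the same crossed product.*

*Proof.* If $[s]=[t]$, then $ss^*=tt^*$ and $s^*s=t^*t$. So $E_s$ depends only on $[s]$, and
$$st^*\in N,\qquad \tau(st^*)\in U(E_s),\qquad s=(st^*)t.\tag{6}$$
Put $n_{q,r}=c_qc_rc_{qr}^*$. The axioms follow from identities in $S$.

* Applying $\gamma$ to $c_qc_r=n_{q,r}c_{qr}$ gives (B1).
* If $q$ is idempotent, then $c_qc_r\le c_r$ and $c_{qr}\le c_r$, so $n_{q,r}\le c_rc_r^*$ is idempotent. If $r$ is idempotent, then likewise $n_{q,r}\le c_qc_q^*$. This gives (B2).
* Both $(c_hn_{q,r}c_h^*)n_{h,qr}$ and $n_{h,q}n_{hq,r}$ equal $c_hc_qc_rc_{hqr}^*$. Applying $\tau$ gives (B3′).

A covariant pair $(\pi,u)$ for $(\gamma,\tau)$ gives a covariant pair $(\pi,v)$ for $(\beta,w)$ by $v_q=u_{c_q}$. By (6), we recover $u$ from
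$$u_s=\pi(\tau(sc_q^*))\,v_q,\qquad q=[s].\tag{7}$$

Conversely, take any covariant pair $(\pi,v)$ for $(\beta,w)$ and define $u$ by (7). Then $u_{c_q}=v_q$. With $r=[t]$, equations (2) and (G) give
$$u_su_t=\pi\big(\tau(sc_q^*\cdot c_q(tc_r^*)c_q^*\cdot c_qc_rc_{qr}^*)\big)v_{qr}=\pi(\tau(stc_{qr}^*))v_{qr}=u_{st}.$$
By (6), $u_s$ has the same initial and final spaces as $v_q$, and it implements $\gamma_{sc_q^*}\gamma_{c_q}=\gamma_s$.

If $s\in N$, then $q$ is idempotent and $c_q=s^*s$. In this case $v_q$ is an idempotent unitary on $\pi(p_q)H$, so $v_q=\pi(p_q)$ and $u_s=\pi(\tau_s)$.

Thus (7) is a bijection of covariant pairs. It preserves the closed spans, since $\pi(E_s)u_s=\pi(E_s)v_{[s]}$ by (6). ∎

**Lemma 3** (cf. [S, Lemma 7.3 and Theorem 7.6]). *Every Busby–Smith twisted action $(A,T,\beta,w)$ arises as in Lemma 2.*

*Proof.* On $S=\{(x,t):t\in T,\ x\in U(E_t)\}$ define
$$(x,r)(y,t)=(x\,\beta_r(y)\,w_{r,t},\ rt).$$
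The first coordinate lies in $U(E_{rt})$, since $xp_{rt}$, $\beta_r(y)$ and $w_{r,t}$ do. Associativity follows from (B1) and (B3′):
$$\beta_r\big(y\beta_s(z)w_{s,t}\big)w_{r,st}=\beta_r(y)\,\beta_r\beta_s(z)\,w_{r,s}w_{rs,t}=\beta_r(y)\,w_{r,s}\,\beta_{rs}(z)\,w_{rs,t}.$$
By (B2),
$$(x,f)(y,t)=(xy,ft),\qquad (x,t)(y,f)=(x\beta_t(y),tf).\tag{8}$$
So $(1,1)$ is a unit, and the idempotents are the commuting elements $(p_f,f)$.

Given $(x,t)$, choose $y\in U(E_{t^*})$ with $\beta_t(y)=x^*w_{t,t^*}^*$. Then $(x,t)(y,t^*)(x,t)=(x,t)$. A regular semigroup with commuting idempotents is inverse, so $S$ is inverse. The projection $S\to T$ is injective on idempotents. Thus $T=S/N$, where $N$ consists of the elements $(x,f)$.

Put
$$\gamma_{(x,t)}=\operatorname{Ad}x\circ\beta_t,\qquad \tau_{(x,f)}=x.$$
The first three identities of (G) follow from (B1) and (8). For the fourth, write $s=(x,t)$, $n=(y,f)$ and $sns^*=(z,tft^*)$. By (8), the identity $sn=(sns^*)s$ reads $x\beta_t(y)=zx$. Hence $z=\gamma_s(y)$.

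Finally, the section $d(t)=(p_t,t)$ is order-preserving, because $d(f)$ is idempotent and $d(ft)=d(f)d(t)$. Clearly $\gamma_{d(t)}=\beta_t$. With $g=rt(rt)^*$, we have
$$d(r)d(t)=(w_{r,t},rt)=(w_{r,t},g)\,d(rt).$$
Therefore $\tau(d(r)d(t)d(rt)^*)=w_{r,t}$. ∎

*Proof of Theorem B.* Take $(A,S,N,\gamma,\tau)$ and $d$ from Lemma 3, and let $K\subseteq S$ be the preimage of $L$. The composite $S\to T\to T/L$ is injective on idempotents. So $K$ is a normal Clifford subsemigroup containing $N$, with $K/N=L$ and $S/K=T/L$.

The three quotient maps $S\to T$, $K\to L$ and $S\to T/L$ have the order-preserving sections $d$, $d|_L$ and $d\circ c$. Applying Lemma 2 to each, together with Theorem A, gives
$$A\times_{\beta,w}T\cong A\times_{\gamma,\tau}S\cong(A\times_{\gamma,\tau}K)\times_{\tilde\gamma,\tilde\tau}S\cong(A\times_{\beta,w}L)\times_{\tilde\beta,\tilde w}T/L,$$
where $(\tilde\beta,\tilde w)$ is obtained from $(\tilde\gamma,\tilde\tau)$ and the section $d\circ c$. ∎
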